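# Short proofs for positive and zero temperature polymer models

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two main results of Georgiou's dissertation. The first is the explicit upper tail large deviation rate function of the log-gamma polymer. We obtain it from one known moment identity, the pigeonhole principle and the vanishing of a derivative at a minimum. The second is the hydrodynamic limit of TASEP with discontinuous jump rates. We obtain it by comparison with constant rates on short time intervals, without a limit theorem for inhomogeneous last passage percolation.

## 1. Introduction

### 1.1 The two models

The dissertation [9] has two independent halves. The main result at positive temperature is a formula for the upper tail rate function of the log-gamma polymer, also published in [11]. It is Theorem 2.1 below. The main result at zero temperature is a hydrodynamic limit for the totally asymmetric simple exclusion process (TASEP) with a discontinuous speed function, also found in [10]. It is Theorem 3.1 below.

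Theorem 2.1 is proved exactly as stated in [9]. In Theorem 3.1 we add a growth condition on the speed function, which holds for all bounded speed functions. No such condition is listed in [9], but Remark 3.2 shows that the statement is false without one.

### 1.2 Known results

**Large deviations.** The proof in [9, 11] adapts the method of Seppäläinen [17]. It first shows that the rate function exists, is convex, and is continuous up to the axes. It then coarse-grains the stationary model to get a variational equation, and solves this equation by two Legendre transforms. Later work on related models [6, 12, 13] keeps this plan. Its shortest version that we know is Janjigian's [13], for Brownian percolation. That version still needs superadditive limits, coarse graining, inversion of a variational problem and a Varadhan lemma.

We use none of these steps. We start from an identity of Rains [15], for which Emrah, Janjigian and Seppäläinen [7] found a short proof based on the Burke property. The polymer version appears in Landon and Sosoe [14]. It is known to give upper bounds on tails and on exit points [7, 14]. Matching lower bounds for the model without boundary are discussed, in the moderate deviation regime, in [5, 7].

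The new step here is Proposition 2.4. The identity forces its own upper bound to be nearly attained at some lattice point, and a first derivative test locates that point. The passage from moments to tails is then the standard Gärtner–Ellis argument [4].

**Hydrodynamic limits.** The proof in [9, 10] establishes a shape theorem for inhomogeneous last passage percolation, inverts it, and applies the variational coupling of [18]. It then converts the resulting formula into a minimum of an action. The extension [1] takes the same route. Other shape theorems with discontinuous rates include [2].

We instead write the height as a minimum over paths among the Poisson clocks, which is already a discrete action. This representation is known: see Dauvergne and Zhang [3], and the backward paths of Ferrari [8]. Our contribution is to combine it with two small deformations of macroscopic paths, one for each inequality. These deformations handle all the discontinuities.

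**Organization.** Section 2 treats the polymer and Section 3 treats TASEP. The appendix states the classical facts that we use. No lemma of [9] is used.

**Notation and conventions.** We write $\mathbb Z_+=\{0,1,\dots\}$ and $\Psi_0=\Gamma'/\Gamma$. The Gamma$(\theta)$ density is $x^{\theta-1}e^{-x}/\Gamma(\theta)$. The symbol $o(1)$ refers to $n\to\infty$.

## 2. The log-gamma polymer model

### 2.1 The model and the result

Fix $\mu>0$. Let $Y_{i,j}$, $(i,j)\in\mathbb Z_+^2$, be independent with $Y_{i,j}^{-1}\sim\text{Gamma}(\mu)$. Set
$$Z_{m,l}=\sum_{x_\cdot}\prod_{k=1}^{m+l}Y_{x_k},$$
where the sum runs over up-right paths from $x_0=(0,0)$ to $x_{m+l}=(m,l)$. If $W^{-1}\sim\text{Gamma}(\theta)$ and $\xi<\theta$, then
$$M_\theta(\xi):=\log\mathbb E W^\xi=\log\Gamma(\theta-\xi)-\log\Gamma(\theta).$$

**Theorem 2.1.** *Let $s,t\ge0$, not both zero, and let $r\in\mathbb R$. Then*
$$-\lim_{n\to\infty}n^{-1}\log\mathbb P\{\log Z_{\lfloor ns\rfloor,\lfloor nt\rfloor}\ge nr\}=J(r):=\sup_{0\le\xi<\mu}\{r\xi-\Lambda(\xi)\},$$
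*where*
$$\Lambda(\xi)=\inf_{\xi<\theta<\mu}\{tM_\theta(\xi)-sM_{\mu-\theta}(-\xi)\}.$$

Until the proof of the theorem, fix $\xi\in(0,\mu)$ and abbreviate $M_\theta=M_\theta(\xi)$. For $\theta\in(\xi,\mu)$ put
$$\bar\theta=\mu+\xi-\theta\in(\xi,\mu),\qquad L_\theta(x,y)=xM_{\bar\theta}+yM_\theta .$$
Since $M_{\bar\theta}=-M_{\mu-\theta}(-\xi)$, we have $\Lambda(\xi)=\inf_\theta L_\theta(s,t)$. Also put $f(m,l)=\log\mathbb E Z_{m,l}^\xi$.

### 2.2 Boundary weights and the Burke property

Replace the weights at $(i,0)$ and $(0,j)$, $i,j\ge1$, by independent weights $U_i$ and $V_j$ with
$$U_i^{-1}\sim\text{Gamma}(\bar\theta),\qquad V_j^{-1}\sim\text{Gamma}(\theta).$$
Call the resulting partition function $\hat Z_{m,l}$. The next lemma is the identity of [7, 14, 15]. Its proof includes the Burke property of [19].

**Lemma 2.2.** *For $m,l\ge1$, $\ \log\mathbb E\hat Z_{m,l}^{\,\xi}=L_\theta(m,l)$.*

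*Proof.* First suppose instead that $U_i^{-1}\sim\text{Gamma}(\mu-\theta)$. Label each edge from $z$ to $z+e_k$ by $\hat Z_z/\hat Z_{z+e_k}$. The labels on the axes are independent, Gamma$(\mu-\theta)$ on horizontal edges and Gamma$(\theta)$ on vertical edges.

Let $\alpha$ and $\beta$ label the bottom and left edges of the unit square with top right corner $(i,j)$. By the recursion $\hat Z_{i,j}=Y_{i,j}(\hat Z_{i-1,j}+\hat Z_{i,j-1})$, its top and right edges have labels
$$Y_{i,j}^{-1}\frac{\alpha}{\alpha+\beta}\qquad\text{and}\qquad Y_{i,j}^{-1}\frac{\beta}{\alpha+\beta}.$$
If $\alpha,\beta$ are independent with the laws above, then $\alpha+\beta$ is Gamma$(\mu)$ and is independent of $\alpha/(\alpha+\beta)$. So the new pair has the same law as $(\alpha,\beta)$.

Fill the rectangle one square at a time. By induction, the labels along the advancing staircase remain independent with these laws. Hence $\hat Z_{m,l}/\hat Z_{m,0}$ is a product of $l$ independent copies of $V_1$, and its $\xi$-th moment is $e^{lM_\theta}$.

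Now return to the actual law of the $U_i$ and write
$$\hat Z_{m,l}^{\,\xi}=(U_1\cdots U_m)^\xi\,\big(\hat Z_{m,l}/\hat Z_{m,0}\big)^\xi .$$
The density $e^{-M_{\bar\theta}}U_i^\xi$ changes the parameter of $U_i$ from $\bar\theta$ to $\bar\theta-\xi=\mu-\theta$. The expectation is therefore $e^{mM_{\bar\theta}}e^{lM_\theta}$. ∎

### 2.3 Exact point-to-point rate function

**Lemma 2.3.** *For each $\theta\in(\xi,\mu)$ there is a constant $C=C(\mu,\xi,\theta)$ such that the following hold for all $m,l\in\mathbb Z_+$.*

*(a) $f(m,l)\le L_\theta(m,l)+C$.*

*(b) Some lattice point $(i,j)\in[0,m]\times[0,l]$, with $i=m$ or $j=l$, satisfies*
$$f(i,j)\ge L_\theta(i,j)-C-(1+\xi)\log(m+l+2).$$

*Proof.* Split $\hat Z_{m+1,l+1}$ into $N=m+l+2$ terms according to the step by which the path leaves the axes. The step from $(k,0)$ to $(k,1)$ gives the term $U_1\cdots U_kY_{k,1}Z'$. Here $Z'$ is independent of the other factors and is distributed as $Z_{i,j}$, with $(i,j)=(m+1-k,l)$.

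The $\xi$-th moment of this term is $\exp\{kM_{\bar\theta}+M_\mu+f(i,j)\}$. By Lemma 2.2, this equals
$$\mathbb E\hat Z_{m+1,l+1}^{\,\xi}\cdot\exp\{f(i,j)-L_\theta(i,j)+M_\mu-M_\theta\}.$$
The step from $(0,k)$ to $(1,k)$ gives the same expression, with $(i,j)=(m,l+1-k)$ and with $M_{\bar\theta}$ in place of $M_\theta$.

No term exceeds the whole sum, so $k=1$ gives (a). For $N$ positive numbers, $(\sum z_k)^\xi\le N^\xi\sum z_k^\xi$. Hence some term has $\xi$-th moment at least $N^{-1-\xi}\,\mathbb E\hat Z_{m+1,l+1}^{\,\xi}$, which gives (b). ∎

**Proposition 2.4.** *If $n^{-1}(m_n,l_n)\to(s,t)\in(0,\infty)^2$, then $n^{-1}f(m_n,l_n)\to\Lambda(\xi)$.*

*Proof.* Lemma 2.3(a) gives $\limsup n^{-1}f(m_n,l_n)\le\Lambda(\xi)$.

The function $\theta\mapsto L_\theta(s,t)$ tends to $+\infty$ at both ends of $(\xi,\mu)$. Fix a minimizer $\theta$, and let $(i_n,j_n)$ be the point given by Lemma 2.3(b) for $(m_n,l_n)$. We claim that $n^{-1}(i_n,j_n)\to(s,t)$.

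Let $(s',t')$ be a limit point of this sequence. Then $s'=s$ or $t'=t$. Compare (b) for $\theta$ with (a), applied at $(i_n,j_n)$ for another parameter $\theta'$. In the limit,
$$L_\theta(s',t')\le L_{\theta'}(s',t')\qquad\text{for all }\theta'\in(\xi,\mu).$$
Thus $\theta$ is a minimizer for both $(s,t)$ and $(s',t')$. Both points therefore solve
$$\partial_\theta L_\theta(x,y)=x\,[\Psi_0(\bar\theta)-\Psi_0(\bar\theta-\xi)]-y\,[\Psi_0(\theta)-\Psi_0(\theta-\xi)]=0 .$$
Both brackets are positive, so $(s',t')$ is a multiple of $(s,t)$. The two points share a nonzero coordinate, so they are equal. This proves the claim.

Keep only the paths that pass through $(i_n,j_n)$ and then go straight to $(m_n,l_n)$. By independence,
$$f(m_n,l_n)\ge f(i_n,j_n)+(m_n-i_n+l_n-j_n)M_\mu\ge nL_\theta(s,t)-o(n).$$
Since $L_\theta(s,t)=\Lambda(\xi)$, the proof is complete. ∎

*Proof of Theorem 2.1.* Let $X=\log Z_{\lfloor ns\rfloor,\lfloor nt\rfloor}$. If $st=0$, then $X$ is a sum of $\lfloor n(s+t)\rfloor$ i.i.d. variables. Also $\Lambda(\xi)=(s+t)M_\mu(\xi)$, because $M_\theta(\xi)$ is nonincreasing in $\theta$. The claim is then Cramér's theorem; rounding is harmless because $J$ is continuous. From now on let $s,t>0$.

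Chebyshev's inequality and Proposition 2.4 give
$$\limsup_{n\to\infty} n^{-1}\log\mathbb P\{X\ge nr\}\le-J(r).$$

For the lower bound we first describe $J$. The function $\varphi(x)=-s\Psi_0(\mu-x)-t\Psi_0(x)$ is strictly convex on $(0,\mu)$ and tends to $+\infty$ at both ends. Moreover
$$r\xi-tM_\theta(\xi)+sM_{\mu-\theta}(-\xi)=\int_{\theta-\xi}^{\theta}(r-\varphi(x))\,dx .$$
The best interval of integration is $\{\varphi\le r\}$, so
$$J(r)=\int_0^\mu(r-\varphi(x))^+\,dx .$$
Thus $J$ is continuous and vanishes for $r\le p:=\min\varphi$. For $r>p$, the derivative $J'(r)\in(0,\mu)$ is the length of $\{\varphi\le r\}$. It is strictly increasing in $r$, and $\Lambda(J'(r))=rJ'(r)-J(r)$.

Take $p<r_1<r<r_2$, and let $\xi_1<\xi<\xi_2$ be the corresponding values of $J'$. Considering the cases $X<nr_1$, $X>nr_2$ and $nr_1\le X\le nr_2$ gives
$$e^{\xi X}\le e^{n\xi r_2}\mathbf 1\{X\ge nr_1\}+\sum_{k=1,2}e^{\xi_kX+n(\xi-\xi_k)r_k}.$$
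Take expectations and apply Proposition 2.4. The left side has exponential rate $\xi r-J(r)$. The last two terms have rates $\xi r_k-J(r_k)$, which are strictly smaller because $J$ is strictly convex on $(p,\infty)$ and $J'(r)=\xi$. Hence
$$\liminf_{n\to\infty}n^{-1}\log\mathbb P\{X\ge nr_1\}\ge-J(r)-\xi(r_2-r).$$
Letting $r,r_2\downarrow r_1$ gives the lower bound $-J(r_1)$ for every $r_1>p$. For $r_1\le p$ it follows from the monotonicity of the probability and $J(p+)=0$. ∎

**Remark 2.5** (Free endpoint). The companion result in [9] says that $Z_N^{\rm tot}=\sum_kZ_{k,N-k}$, with $N=\lfloor ns\rfloor$, has the rate function of the direction $(s/2,s/2)$. In this direction $\varphi$ is symmetric, so the minimizer is $\theta=\bar\theta$. Lemma 2.3(a) then gives $\mathbb E(Z_N^{\rm tot})^\xi\le(N+1)^{1+\xi}e^{C+NM_\theta}$. The single term $k=\lfloor N/2\rfloor$ gives the matching exponential lower bound, by Proposition 2.4. The proof above now applies unchanged.

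## 3. Multiphase TASEP

### 3.1 The model and the result

The speed function $c:\mathbb R\to(0,\infty)$ has finite one-sided limits, satisfies $c(x)=\min\{c(x-),c(x+)\}$, and has finitely many discontinuities in each compact set. We also assume
$$\int_{-\infty}^0\frac{dy}{c(y)}=\int_0^\infty\frac{dy}{c(y)}=\infty.\tag{3.1}$$

The process $\eta^n$ is driven by independent Poisson clocks. Clock $i$ has rate $c(i/n)$. When it rings, a particle at $i$ jumps to $i+1$ if that site is empty. Let $J_i^n(t)$ count these jumps up to time $t$. The joint law for different $n$ is arbitrary.

Let $\rho_0:\mathbb R\to[0,1]$ be measurable and set $v_0(x)=\int_0^x\rho_0$. Assume that for all $a<b$,
$$n^{-1}\sum_{i=\lfloor na\rfloor+1}^{\lfloor nb\rfloor}\eta_i^n(0)\to v_0(b)-v_0(a)\quad\text{a.s.}\tag{3.2}$$
With $g(y)=\max_{0\le\rho\le1}\{\rho(1-\rho)-y\rho\}$, define
$$v(x,t)=\sup_w\Big\{v_0(w(0))-\int_0^tc(w(s))\,g\Big(\frac{w'(s)}{c(w(s))}\Big)ds\Big\}.$$
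The supremum runs over continuous, piecewise $C^1$ paths $w$ with $w(t)=x$.

**Theorem 3.1.** *For $t>0$ and $a<b$, almost surely,*
$$n^{-1}J^n_{\lfloor na\rfloor}(nt)\to v_0(a)-v(a,t),\qquad n^{-1}\sum_{i=\lfloor na\rfloor+1}^{\lfloor nb\rfloor}\eta^n_i(nt)\to\int_a^bv_x(x,t)\,dx .$$

**Remark 3.2.** Some growth condition is needed. Take $c(y)=1+y^2$ and the empty configuration, so that the current is zero. Every path has $\int_0^tw'/c(w)\,ds<\pi$. Since $c\ge1$ and $g$ is nonnegative, convex and nonincreasing, Jensen's inequality gives $v(a,t)\le-tg(\pi/t)$. For $t>\pi$ this is negative, so the formula would predict a positive current.

### 3.2 The height process and its paths

Define heights by $h_0(0)=0$, $\ h_i(0)-h_{i-1}(0)=\frac12-\eta^n_i(0)$ and $h_i(t)=h_i(0)+J_i^n(t)$. Then $h_i-h_{i-1}=\frac12-\eta_i^n$ at all times. A ring of clock $i$ replaces $h_i$ by $\min\{h_{i-1},h_{i+1}\}+\frac12$.

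Let $u_n(x,t)=n^{-1}h_{nx}(nt)$, interpolated linearly in $x$. This function is $\frac12$-Lipschitz in $x$ and nondecreasing in $t$. By (3.2), almost surely $u_n(\cdot,0)$ converges locally uniformly to $u_0(y)=y/2-v_0(y)$.

For $\lambda>0$ put
$$\ell(\lambda,p)=\lambda g(p/\lambda)+\frac p2=\begin{cases}(\lambda^2+p^2)/(4\lambda),&|p|\le\lambda,\\ |p|/2,&|p|\ge\lambda.\end{cases}$$
This function is Lipschitz, and nondecreasing in both $\lambda$ and $|p|$. We will prove that almost surely
$$u_n(x,t)\to u(x,t):=\frac x2-v(x,t)=\inf_{w(t)=x}A(w),\tag{3.3}$$
where
$$A(w)=u_0(w(0))+\int_0^t\ell(c(w),w')\,ds.$$
Both limits in Theorem 3.1 follow by taking differences of heights. For the second, note that (3.3) makes $v(\cdot,t)$ Lipschitz, so it is the integral of its derivative.

A *lattice path* moves forward in time and makes finitely many nearest-neighbor steps, possibly several at once. Its *cost* is $\frac12$ for each step, plus $1$ for each ring of the clock at the site it occupies just before that ring. The update rule has two consequences.

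**(P1)** Along any lattice path, the height increases by at most the cost.

**(P2)** From any space-time point, go back in time to the last ring at the current site, step to a lowest neighbor, and repeat. This *backward path* pays for no rings. Read forward in time, the height along it increases by exactly its cost.

After enlarging the probability space, we may realize clock $i$ as the points with mark at most $c(i/n)$ in a unit Poisson process on the (time, mark) quadrant. Using marks at most $\lambda$ instead gives clocks of constant rate $\lambda$.

Fix $s\ge0$ and $\delta>0$. Let $nd_n^\lambda(y,x)$ be the least cost, for the rate $\lambda$ clocks, of a path from $(\lfloor ny\rfloor,ns)$ to $(\lfloor nx\rfloor,n(s+\delta))$. At constant rate the backward path a.s. makes finitely many steps in bounded time. So by (P1) and (P2), this least cost is the height at the endpoint for the rate $\lambda$ TASEP started at time $ns$ from the wedge $|i-\lfloor ny\rfloor|/2$. Fact A.3 and the Borel–Cantelli lemma give
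$$d_n^\lambda(y,x)\to\delta\,\ell\Big(\lambda,\frac{x-y}\delta\Big)\quad\text{a.s.}\tag{3.4}$$
The convergence is locally uniform in $(\lambda,x,y)$. Indeed, the limit is continuous, while $d_n^\lambda$ is monotone in $\lambda$ and is Lipschitz in $x$ and $y$ up to $O(1/n)$.

### 3.3 Hydrodynamic limit

Let $I$ be a compact interval, let $\kappa$ be an upper bound for $c$ within distance $1$ of $I$, and let $2\kappa\delta\le1$. For $x\in I$, call $[x-2\kappa\delta,x+2\kappa\delta]$ the *window* of $x$. Let $c^-(x)$ and $c^+(x)$ be the infimum and supremum of $c$ on the window.

**Lemma 3.3.** *Fix $s\ge0$. Almost surely, uniformly in $x\in I$ and $|p|\le\kappa$,*
$$u_n(x,s+\delta)\le u_n(x-\delta p,s)+\delta\ell(c^+(x),p)+o(1),\tag{3.5}$$
$$u_n(x,s+\delta)\ge\min_{|q|\le c^-(x)}\{u_n(x-\delta q,s)+\delta\ell(c^-(x),q)\}-o(1).\tag{3.6}$$

*Proof.* Take a cheapest path for the constant rate $c^+(x)$, with $y=x-\delta p$. By (3.4) it costs at most $n\kappa\delta/2+o(n)$. It therefore makes at most $n\kappa\delta+o(n)$ steps and, after scaling by $n$, stays in the window of $x$. In the window every true ring is a ring of the rate $c^+(x)$ clocks. So its true cost is no larger, and (P1) gives (3.5).

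For (3.6), follow the backward path from $(\lfloor nx\rfloor,n(s+\delta))$ until it reaches time $ns$ or leaves the window. Say it stops at the site $n(x-\delta q)$.

If it stays in the window, its cost is at least $nd_n^{c^-(x)}(x-\delta q,x)$. If it leaves, then $|q|>2\kappa$ and its cost is at least $n\delta|q|/2-O(1)=n\delta\ell(c^-(x),q)-O(1)$. In both cases the height where it stops is at least $nu_n(x-\delta q,s)$. Thus (P2) and (3.4) give
$$u_n(x,s+\delta)\ge u_n(x-\delta q,s)+\delta\ell(c^-(x),q)-o(1).$$
If $|q|>c^-(x)$, reducing $|q|$ to $c^-(x)$ does not increase the right side. This is because $\ell$ has slope $\frac12$ in that range and $u_n$ is $\frac12$-Lipschitz. ∎

*Proof of Theorem 3.1.* We prove (3.3). Fix $(x,t)$ and put $\delta=t/K$ for a large integer $K$. All parameters below can be taken along sequences, so only countably many null sets are discarded.

*Upper bound: push the path to the slow side of each discontinuity.* Let $w$ be an admissible path. Choose $\chi\in C_c^1(\mathbb R)$ such that $\chi(d)=\pm1$ at each discontinuity $d$ in the range of $w$, with a sign for which $c(d\pm)=c(d)$. Put
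$$w_\varepsilon=w+\varepsilon\chi(w),\qquad c^*(y)=\max\{c(y-),c(y+)\}.$$
Let $I$ contain the range of $w_\varepsilon$, and take $\kappa\ge\sup|w_\varepsilon'|$. Applying (3.5) along the points $y_k=w_\varepsilon(k\delta)$ gives
$$\limsup_{n\to\infty}u_n(w_\varepsilon(t),t)\le u_0(w_\varepsilon(0))+\sum_{k=1}^K\delta\,\ell\Big(c^+(y_k),\frac{y_k-y_{k-1}}\delta\Big).$$
As $K\to\infty$, Fatou's lemma for bounded integrands bounds the upper limit of the sum by $\int_0^t\ell(c^*(w_\varepsilon),w_\varepsilon')\,ds$.

By the choice of $\chi$, we have $c^*(w_\varepsilon(s))\to c(w(s))$ for every $s$ as $\varepsilon\downarrow0$. Also $w_\varepsilon\to w$ and $w_\varepsilon'\to w'$ uniformly. Bounded convergence and the Lipschitz property of $u_n$ give $\limsup u_n(x,t)\le A(w)$.

*Lower bound: pull the path onto each nearby discontinuity.* Take $I=\{y:|\int_x^ydz/c(z)|\le t\}$, which is compact by (3.1). Starting from $y_K=x$, use the minimizers in (3.6) to choose $y_{K-1},\dots,y_0$ in turn. Let $w$ be the polygon with $w(k\delta)=y_k$.

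On its $k$-th piece, $|w'|\le c^-(y_k)\le\kappa$. This piece therefore lies in the window of $y_k$, and so $|w'|\le c(w)$ on it. Hence $w$ stays in $I$, which justifies each successive use of (3.6).

Put $\varepsilon=3\kappa\delta$ and $c_\varepsilon(y)=\inf_{|z-y|\le\varepsilon}c(z)$. On the $k$-th piece, $c^-(y_k)\ge c_\varepsilon(w)$. Therefore
$$u_n(x,t)\ge u_0(w(0))+\int_0^t\ell(c_\varepsilon(w),w')\,ds-o(1).\tag{3.7}$$

Let $d_0<\dots<d_N$ list the endpoints of $I$, the point $x$, and the discontinuities of $c$ in $I$. For small $\varepsilon$, define a continuous map $\phi$ on $I$ that equals $d_j$ within distance $\varepsilon$ of $d_j$ and is linear in between. Then $\phi(x)=x$ and, uniformly in $y\in I$,
$$|\phi(y)-y|\le\varepsilon,\qquad0\le\phi'\le1+O(\varepsilon),\qquad c(\phi(y))\le c_\varepsilon(y)+\omega(\varepsilon),$$
where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. When $|y-d_j|\le\varepsilon$, the last bound holds by lower semicontinuity at $d_j$. Otherwise $[y-\varepsilon,y+\varepsilon]$ lies in some $(d_j,d_{j+1})$, where $c$ is uniformly continuous.

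The path $\phi\circ w$ is admissible, and $|w'|\le\kappa$. By the monotonicity and Lipschitz property of $\ell$, the right side of (3.7) is at least
$$A(\phi\circ w)-C(\varepsilon+\omega(\varepsilon))-o(1)\ge u(x,t)-C(\varepsilon+\omega(\varepsilon))-o(1),$$
where $C$ does not depend on $w$, $n$ or $K$. Let $n\to\infty$ and then $K\to\infty$. ∎

## Appendix A. Basic facts

**A.1. Special functions and distributions.** On $(0,\infty)$, the function $\Psi_0$ is strictly increasing and strictly concave, with $\Psi_0(0+)=-\infty$. If $\alpha\sim\text{Gamma}(a)$ and $\beta\sim\text{Gamma}(b)$ are independent, then $\alpha+\beta$ is Gamma$(a+b)$ and is independent of $\alpha/(\alpha+\beta)$.

**A.2. Cramér's theorem** [4, Section 2.2]. Let $S_n$ be a sum of $n$ i.i.d. variables whose logarithmic moment generating function $M$ is finite near $0$. Then
$$-n^{-1}\log\mathbb P\{S_n\ge nr\}\to\sup_{\xi\ge0}\{r\xi-M(\xi)\}.$$

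**A.3. Constant rate TASEP.** Let $G$ denote last passage times with i.i.d. mean one exponential weights. For $x,y,\varepsilon>0$, the probability
$$\mathbb P\{|G(\lfloor nx\rfloor,\lfloor ny\rfloor)-n(\sqrt x+\sqrt y)^2|>n\varepsilon\}$$
decays exponentially in $n$. The limit is due to Rost [16], and the bounds are [17, Theorems 4.1 and 4.2].

For rate one TASEP started from $h_i=|i|/2$, the time of the $k$-th increase of $h_i$ is distributed as $G(|i|+k,k)$. Solving $(\sqrt{|x|+y}+\sqrt y)^2=t$ gives $y=(t-|x|)^2/(4t)$ when $|x|<t$, and no positive solution otherwise. After a time change, it follows that at rate $\lambda$,
$$\mathbb P\{|n^{-1}h_{\lfloor nx\rfloor}(nt)-t\ell(\lambda,x/t)|>\varepsilon\}$$
decays exponentially in $n$, for all $x\in\mathbb R$ and $t,\varepsilon>0$.

## Bibliography

1. J. Butt, N. Georgiou, E. Scalas. Hydrodynamic limits for TASEP with space-time discontinuities. arXiv:2605.13512.
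2. F. Ciech, N. Georgiou. Last passage percolation in an exponential environment with discontinuous rates. arXiv:1808.00917.
3. D. Dauvergne, L. Zhang. The directed landscape in half-space. arXiv:2604.10020.
4. A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.
5. E. Emrah, N. Georgiou, J. Ortmann. Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation. arXiv:2204.06613.
6. E. Emrah, C. Janjigian. Large deviations for some corner growth models with inhomogeneity. arXiv:1509.02234.
7. E. Emrah, C. Janjigian, T. Seppäläinen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.
8. P. L. Ferrari. Finite GUE distribution with cut-off at a shock. *J. Stat. Phys.* 172, 2018.
9. N. Georgiou. *Positive and Zero Temperature Polymer Models*. Ph.D. dissertation, University of Wisconsin–Madison. arXiv:1210.0600.
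10. N. Georgiou, R. Kumar, T. Seppäläinen. TASEP with discontinuous jump rates. arXiv:1003.3218.
11. N. Georgiou, T. Seppäläinen. Large deviation rate functions for the partition function in a log-gamma distributed random potential. *Ann. Probab.* 41:4248–4286, 2013.
12. C. Janjigian. Large deviations of the free energy in the O'Connell–Yor polymer. arXiv:1412.0770.
13. C. Janjigian. Upper tail large deviations in Brownian directed percolation. arXiv:1811.01894.
14. B. Landon, P. Sosoe. Upper tail bounds for stationary KPZ models. arXiv:2208.01507.
15. E. M. Rains. A mean identity for longest increasing subsequence problems. Preprint, 2000.
16. H. Rost. Nonequilibrium behaviour of a many particle process: density profile and local equilibria. *Z. Wahrsch. Verw. Gebiete* 58:41–53, 1981.
17. T. Seppäläinen. Coupling the totally asymmetric simple exclusion process with a moving interface. *Markov Process. Related Fields* 4:593–628, 1998.
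18. T. Seppäläinen. Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. *Ann. Probab.* 27:361–415, 1999.
19. T. Seppäläinen. Scaling for a one-dimensional directed polymer with boundary conditions. *Ann. Probab.* 40:19–73, 2012.
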